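\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bzero}{{\boldsymbol 0}}
\newcommand{\binf}{\boldsymbol{\infty}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}

\title{Optimal stopping with rank-dependent loss:\\ solution by quadratures in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the planar Poisson form of the full-information selection problem, a loss truncated at rank $m$ leads to a stopping problem with an $m$-dimensional state. Gnedin and Carreira characterised its value function by an integro-differential equation, and solved two families of such problems by quadratures for $m=1,2$. We solve the problem by quadratures for every $m$ and every monotone truncated loss. Varying the highest admissible score instead of the time gives a new fixed-point equation, whose iteration reaches the value function exactly after $m$ steps. Untruncated losses $q$ are obtained in a monotone limit. An optimal strategy exists without any growth condition, and the value is finite if and only if $\sum_r r^{-2}\log(1+q(r))<\infty$. In Robbins' problem the error of truncation at rank $m$ is asymptotic to a positive multiple of $1/m$.
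\end{abstract}

\section{Introduction}

An observer inspects independent scores $X_1,\dots,X_n$ from a known continuous distribution, and has to select one of them at the moment it appears. Low scores are preferred. With $R_\tau$ the rank of the selected score in the whole sample, the objective is
\begin{equation}\label{eq:obj}
\E\,q(R_\tau)\to\min ,
\end{equation}
for a nondecreasing function $q\ge0$. The loss $q(r)=\one(r>m)$ gives the problem of choosing one of the $m$ best, and $q(r)=r$ gives Robbins' problem \cite{Bruss}.

Under {\it rank information} the observer sees only the rank of each score among its predecessors. If $q$ is constant beyond $m$, the limit problem as $n\to\infty$ is then solved by a finite procedure. The cutoff times for the ranks $m,m-1,\dots,1$ are found in this order, each from a quadrature and an equation in one unknown \cite{FS,GiSamuels,Mucci}.

Under {\it full information} the scores themselves are seen, and the limit is a stopping problem for a planar Poisson process \cite{GnedinJAP}. For a long time only the best-choice problem had an exact solution \cite{GM,BC-SPA}. Gnedin and Carreira \cite{GC} recently studied losses truncated at rank $m$, with two main examples: the truncation $\mathrm A_m$ of Robbins' problem, due to Bruss and Ferguson \cite{BF}, and the problem $\mathrm B_m$ of choosing one of the $m$ best. Their Theorem~2.4 identifies the value function as the unique bounded solution of a nonlinear equation in $m$ variables, constructed by an infinite iteration. For $m=1,2$ they solve this equation, and express the values of $\mathrm A_m$ and $\mathrm B_m$ by quadratures \cite[Theorem~3.2, Proposition~4.7]{GC}. They note that the method stops at $m=3$ \cite[Remark~5.2]{GC}. For $m\ge3$ the values have been approached only numerically, in \cite{GC} and through the finite-$n$ recursion of Goldenshluger and Malinovsky \cite{GMal}.

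We show that a finite procedure exists under full information too, for all $m$ and all monotone truncated losses. Forbid the selection of scores above a level $b$, and let $b$ grow. The derivative of the value in $b$ involves only the paths on which fewer than $m$ scores have arrived below $b$, so it is a finite sum of finite-dimensional integrals. These integrals still depend on the optimal strategy. But to find where the rank $i$ is acceptable one needs to know the strategy only for the ranks above $i$. The result, Theorem~\ref{thm:main}, is an explicit operator $\Phi$ whose $m$-th iterate is the value function. Theorem~\ref{thm:value} puts the optimal value in the form of a sum of integrals over unit cubes of dimension less than $m$. Differentiation in the highest score was used for $m=2$ in \cite[Propositions~4.6 and~4.7]{GC}, and that computation is our starting point.

We then drop the truncation. Gnedin \cite{GnedinJAP} proved the optimality of the natural threshold strategy, and the convergence of the truncated values, when $q(r+1)/q(r)$ is eventually bounded. He suggested that this assumption is not needed for the optimality, and Theorem~\ref{thm:all} removes it from both statements. Theorem~\ref{thm:finite} determines exactly when the value is finite. For Robbins' problem Theorem~\ref{thm:rate} gives the asymptotics of the truncation error. We do not evaluate the limit value $V$ of that problem, and do not improve the certified bounds on it \cite{GC2,GRSG}, of which the best are $2.303<V<2.3083$ \cite{GRSG}.

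Section~\ref{sec:setting} sets up the model. Section~\ref{sec:main} contains the solution for truncated losses, which Section~\ref{sec:AB} makes concrete for $\mathrm A_m$ and $\mathrm B_m$. Section~\ref{sec:all} treats untruncated losses, and Section~\ref{sec:robbins} Robbins' problem.

\section{The planar Poisson process framework}\label{sec:setting}

\subsection{Scores, ranks and losses}
Let $\Pi$ be a Poisson process of unit intensity on $[0,1]\times[0,\infty)$, and let $\mathcal F_t$ be generated by its atoms up to time $t$. An atom $(t,y)$ is a score $y$ arriving at time $t$. A strategy, or rule, is a stopping time $\tau$ which equals either the time of an atom or $1$, the latter meaning no selection. Write $\bar t=1-t$. As in \cite{GC}, we call $\xi=\bar ty$ the {\it box coordinate} of the atom. Its {\it initial rank} $i$ is one plus the number of earlier scores below $y$.

Selecting the atom costs $Q(\xi,i)\in[0,\infty]$, where $Q$ is nondecreasing in both arguments. Making no selection costs $c\in(0,\infty]$. The objective (\ref{eq:obj}) corresponds to
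\begin{equation}\label{eq:Qq}
Q(\xi,i)=\sum_{j\ge0}q(i+j)\,e^{-\xi}\frac{\xi^j}{j!},\qquad c=q(\infty):=\sup_rq(r).
\end{equation}
The loss is {\it truncated at $m$} if $c<\infty$ and $Q(0,m+1)\ge c$. With $\pi_n(\xi)=\P[\mathrm{Poisson}(\xi)<n]$, the two examples are
\begin{align*}
&\mathrm A_m:\quad Q(\xi,i)=i+\xi, && c=m+1,\\
&\mathrm B_m:\quad Q(\xi,i)=1-\pi_{m+1-i}(\xi), && c=1 .
\end{align*}
(In \cite{GC} the rank in $\mathrm A_m$ is replaced by $\min(i,m+1)$. This makes no difference, as ranks above $m$ are never worth selecting.) Their values ${\bf a}_m,{\bf b}_m$ are the limits of the corresponding finite-$n$ values, see \cite[Proposition~2.1]{GC} and \cite{GnedinJAP}.

\subsection{Histories with a cap}
A {\it history} is a nondecreasing sequence $\bx=(x_1,x_2,\dots)$ in $[0,\infty]$ which either tends to $\infty$ or is eventually constant. Its entries are scores present at time $0$: they count in the ranks but cannot be selected. The empty history is $\binf$. Let $a=\sup_jx_j$. If $a<\infty$ we say that $\bx$ is {\it capped}, with the {\it cap} $a$ and the {\it size}
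\[
k(\bx)=\#\{j:x_j<a\}.
\]
Atoms above the cap have infinite rank and may not be selected. Histories are ordered componentwise. We write $\bx\wedge b$ for the componentwise minimum with $b$. For $\xi<a$ we write $\bx\cup\xi$ for the result of inserting $\xi$, and $i(\bx,\xi)=1+\#\{j:x_j<\xi\}$. Note that $\bx\wedge b$, $\bx\cup\xi$ and $s\bx$, $0\le s\le1$, are all at most $\bx$.

Let $v_c(\bx)$ be the infimum of the expected loss for the history $\bx$. Insert in $\bx$ all scores below $a$ which arrive up to time $t$, and multiply the result by $\bar t$. This is the {\it state} $Z_t$, a nonincreasing process. An atom of initial rank $i$ arriving at time $t$ has the loss $Q(Z_{t,i},i)$. By self-similarity \cite[Lemma~2.2]{GC}, given $\mathcal F_t$ the remaining problem is the one with the history $Z_t$.

Until the end of Section~\ref{sec:AB} we fix $c<\infty$ and write $v=v_c$. Replacing $Q$ by $\min(Q,c)$ changes neither $v$ nor the inequality $Q<v$, so we may assume that $Q$ is finite. For a Borel function $w$ on capped histories, let $\tau_w$ be the rule which selects the first atom below the cap with
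\[
Q(Z_{t,i},i)<w(Z_t),
\]
where $t$ and $i$ are the time and the initial rank of the atom.

\begin{lemma}\label{lem:basic}
{\rm(i)} The function $v$ is nonincreasing, and $0\le v\le v(\bzero)=c$.

{\rm(ii)} The function $b\mapsto v(\bx\wedge b)$ is Lipschitz with constant $c$, and tends to $v(\bx)$ as $b\to\infty$.

{\rm(iii)} For capped $\bx$ the function $s\mapsto v(s\bx)$ is continuous on $[0,1]$.

{\rm(iv)} For capped $\bx$ the rule $\tau_v$ is optimal. If $T$ is the time of the first atom below the cap $a$, and $i$ its initial rank, then
$v(\bx)=ce^{-a}+\E[\min\{Q(Z_{T,i},i),v(Z_T)\};\,T<1]$.
\end{lemma}
\begin{proof}
(i) A rule for $\bx$ can be used for any $\bx'\ge\bx$, and the selected atom then has no larger rank.

(ii) Let $b<b'\le\infty$. Take a rule for $\bx\wedge b'$, and cancel its selection whenever the score is at least $b$. This gives a rule for $\bx\wedge b$, at an extra cost of at most $c$ times the probability of cancellation. That probability is at most $b'-b$. For a fixed rule and $b'=\infty$ it tends to $0$ as $b\to\infty$.

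(iii) Let $s<s'$. Starting from $s'\bx$, with probability $e^{-a(s'-s)}$ the state reaches $s\bx$ before any arrival below the cap. Hence $e^{-a(s'-s)}v(s\bx)\le v(s'\bx)\le v(s\bx)$.

(iv) The atoms above the cap serve only as independent randomisation. The times, ranks and states at the arrivals below the cap form a Markov chain, which terminates after a Poisson number of steps. The equation is the optimality equation of this chain \cite[Chapter~5]{RSC}. By this equation the sequence of values $\min\{Q,v(Z)\}$, set equal to $c$ after termination and stopped at $\tau_v$, is a bounded martingale. Its final value is the loss of $\tau_v$.
\end{proof}

If the loss is truncated at $m$ and $x_m<\infty$, then $v(\bx)=v(\bx\wedge x_m)$. So the state $(x_1,\dots,x_m)$ of \cite{GC} is our history $(x_1,\dots,x_m,x_m,\dots)$. The difference is in the dynamics. In \cite{GC} an arrival expels the highest entry. Here the cap stays in place and the size grows by one.

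\section{The value function in $m$ steps}\label{sec:main}

\subsection{The greedy rule}
Let $\bx$ have the cap $a$ and the size $k$. The greedy rule selects the first atom below the cap. Its expected loss is
\[
G(\bx)=ce^{-a}+\int_0^1e^{-a(1-s)}\int_0^aQ\big(sy,i(\bx,y)\big)\,\dd y\,\dd s .
\]
Put
\begin{equation}\label{eq:Delta}
\Delta(\bx)=\big(G(\bx)-Q(a,k+1)\big)_+ .
\end{equation}
The next lemma, an argument of the monotone-case type \cite{RSC}, shows that this explicit function is the gain from an immediate offer of a score at the cap.

\begin{lemma}\label{lem:greedy}
If $j>k$ and $\ell=Q(a,j)$, then $(v(\bx)-\ell)_+=(G(\bx)-\ell)_+$. In particular $\Delta(\bx)=(v(\bx)-Q(a,k+1))_+\le c$.
\end{lemma}
\begin{proof}
For each of the histories $s\bx$, $0<s\le1$, the loss of the first atom below the cap is at most $\ell$. So, by Lemma~\ref{lem:basic}(i) and (iv),
\begin{equation}\label{eq:vG}
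v(s\bx)\ge\ell\quad\text{implies}\quad v(s\bx)=G(s\bx).
\end{equation}
This settles the case $v(\bx)\ge\ell$. Let $v(\bx)<\ell$; we must show that $G(\bx)\le\ell$. Conditioning on the arrivals before time $1-s$ shows that $G(\bx)$ is an average of $G(s\bx)$ and of losses not exceeding $\ell$. If $c\le\ell$, take $s=0$. If $c>\ell$, Lemma~\ref{lem:basic}(iii) gives $s\in(0,1)$ with $v(s\bx)=\ell$, and then $G(s\bx)=\ell$ by (\ref{eq:vG}).
\end{proof}

\subsection{Raising the cap}
For a Borel function $w$ on capped histories define
\begin{equation}\label{eq:Phi}
\Gamma_w(\bx)=\E_\bx\int_0^{\tau_w}\Delta(Z_t)\,\dd t,\qquad
(\Phi w)(\bx)=c-\int_0^a\Gamma_w(\bx\wedge b)\,\dd b .
\end{equation}
The first formula is for capped $\bx$, and the second for any $\bx$, with $a=\sup_jx_j\le\infty$. We shall use two immediate properties.
\begin{itemize}
\item[(P1)] If $w\le w'$ then $\tau_w\ge\tau_{w'}$, hence $\Phi w\le\Phi w'$.
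\item[(P2)] The function $b\mapsto(\Phi w)(\bx\wedge b)$ equals $c$ at $0$, is nonincreasing, and is Lipschitz with constant $c$.
\end{itemize}
Conditioning on the first arrival below the cap, at time $1-s$, gives
\begin{equation}\label{eq:rec}
\Gamma_w(\bx)=\int_0^1e^{-a(1-s)}\Big[\Delta(s\bx)+\int_0^{sa}\one\big\{Q(\xi,i(s\bx,\xi))\ge w(s\bx\cup\xi)\big\}\,\Gamma_w(s\bx\cup\xi)\,\dd\xi\Big]\dd s .
\end{equation}
If the loss is truncated at $m$, then $\Delta$ and $\Gamma_w$ vanish on histories of size at least $m$. Since each insertion increases the size, (\ref{eq:rec}) closes after at most $m-1$ substitutions into itself. Thus {\it $\Phi w$ is a finite sum of finite-dimensional integrals}, in which $w$ appears only inside the indicators.

\begin{proposition}\label{prop:cap}
For every loss with $c<\infty$ we have $v=\Phi v$.
\end{proposition}
\begin{proof}
Fix $\bx$ and put $\varphi(b)=v(\bx\wedge b)$. By Lemma~\ref{lem:basic} it is enough to show that the right derivative of $\varphi$ equals $-\Gamma_v(\bx\wedge b)$ at each $b\in(0,a)$ which is not an entry of $\bx$.

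Let $b'=b+\delta<a$, with no entry of $\bx$ in $[b,b']$. Denote by $Z,\tau$ the state process and the rule $\tau_v$ for $\bx\wedge b$, and by $Z',\tau'$ those for $\bx\wedge b'$. Put $k_t=k(Z_t)$. The atoms with scores in $[b,b')$ will be called the {\it layer}. The layer is independent of $(Z,\tau)$, and atoms below $b$ have the same initial ranks in the two problems. In the problem with the cap $b'$, a layer atom arriving at time $t$ has initial rank at least $k_t+1$, with equality for the first of them.

{\it A rule for the cap $b'$.} Follow $\tau$, with one exception: if the first layer atom arrives at a time $t<\tau$ with $Q(\bar tb',k_t+1)<v(Z_t)$, select it. Continuing with $\tau$ would cost $v(Z_t)$. Therefore
\begin{equation}\label{eq:low}
\varphi(b)-\varphi(b')\ \ge\ \delta\,\E\int_0^\tau e^{-\delta t}\big(v(Z_t)-Q(\bar tb',k_t+1)\big)_+\dd t .
\end{equation}

{\it A rule for the cap $b$.} Follow $\tau'$, but if it selects a layer atom, decline that atom and continue optimally. If this happens at time $t$, the extra cost is at most $v(Z_t)-Q(\bar tb,k_t+1)\le\Delta(Z_t)$, by Lemma~\ref{lem:greedy}. Summing over all layer atoms with $t\le\tau'$ and using the compensation formula, we get
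\begin{equation}\label{eq:up}
\varphi(b)-\varphi(b')\ \le\ \delta\,\E\int_0^{\tau'}\Delta(Z_t)\,\dd t .
\end{equation}

Divide by $\delta$ and let $\delta\downarrow0$. The monotone functions $Q(\cdot,i)$ have countably many discontinuities, so the expectation in (\ref{eq:low}) tends to $\Gamma_v(\bx\wedge b)$, by Lemma~\ref{lem:greedy} and bounded convergence. For (\ref{eq:up}), note that $Z_t=Z'_t\wedge\bar tb$, whence $v(Z_t')\ge v(Z_t)-c\delta$. An atom selected by $\tau$ satisfies the strict inequality $Q<v(Z_\tau)$, so it also satisfies $Q<v(Z'_\tau)$ for small $\delta$. Thus $\limsup\tau'\le\tau$ almost surely, and the upper limit of the expectation in (\ref{eq:up}) is at most $\Gamma_v(\bx\wedge b)$.
\end{proof}

\subsection{Termination of the iteration}
For $i\ge1$ let
\[
\cS_i=\{\bx\text{ capped}:\ Q(x_i,i)<v(\bx)\},
\]
and let $\cS_0$ be the set of all capped histories. The optimal rule $\tau_v$ accepts an atom of initial rank $i$ exactly when the resulting state is in $\cS_i$. By the monotonicity of $Q$ and $v$ we have $\cS_0\supset\cS_1\supset\cdots$, and each $\cS_i$ is a lower set: with $\bx$ it contains every history $\bx'\le\bx$. Consequently,
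\begin{equation}\label{eq:auto}
\text{started in }\cS_i,\text{ the state stays in }\cS_i,\text{ and }\tau_v\text{ accepts all atoms of initial rank at most }i.
\end{equation}
For a loss truncated at $m$ the set $\cS_{m+1}$ is empty.

\begin{theorem}\label{thm:main}
Let the loss be truncated at $m$. Put $w_0\equiv\infty$ and $w_n=\Phi w_{n-1}$.

{\rm(i)} We have $w_1\ge w_2\ge\dots\ge w_m=v$ on all histories.

{\rm(ii)} For $1\le n\le m$ we have $w_n=v$ on $\cS_{m-n}$, and
\begin{equation}\label{eq:Sj}
\cS_j=\{\bx\text{ capped}:\ Q(x_j,j)<w_n(\bx)\}\qquad\text{for all }j\ge\max(m-n,1).
\end{equation}

{\rm(iii)} The value function is the only Borel solution of $w=\Phi w$.
\end{theorem}
\begin{proof}
By (P1) and Proposition~\ref{prop:cap}, the sequence $w_n$ is nonincreasing and $w_n\ge v$. We prove by induction on $n=1,\dots,m$ that
\begin{equation}\label{eq:ind}
\Gamma_{w_{n-1}}=\Gamma_v\quad\text{on }\cS_{m-n}.
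\end{equation}
Since $\cS_{m-n}$ is a lower set, (\ref{eq:ind}) and Proposition~\ref{prop:cap} give $w_n=v$ on $\cS_{m-n}$. For $n=m$ they give $w_m=v$ on all histories, capped or not.

{\it Step 1} (the case $n=1$). Start in $\cS_{m-1}$. The rule $\tau_{w_0}$ stops at the first atom below the cap. If its initial rank is less than $m$, then $\tau_v$ stops there too, by (\ref{eq:auto}). Otherwise the state has size at least $m$ from that moment on, and $\Delta$ vanishes. In both cases the two integrals defining $\Gamma_{w_0}$ and $\Gamma_v$ agree.

{\it Step 2} (recognising the stopping sets). Suppose that (\ref{eq:ind}) holds for $n$, and let $j\ge\max(m-n,1)$. We prove (\ref{eq:Sj}). The inclusion $\subset$ follows from $w_n\ge v$. Let $\bx\notin\cS_j$ and $\ell=Q(x_j,j)$, so that $v(\bx)\le\ell$. Let $b^*$ be the least $b\ge0$ with $v(\bx\wedge b)\le\ell$. For $b<b^*$ we have
\[
Q(x_j\wedge b,j)\le\ell<v(\bx\wedge b),
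\]
so $\bx\wedge b\in\cS_j\subset\cS_{m-n}$, and $w_n(\bx\wedge b)=v(\bx\wedge b)$. By continuity this equality holds at $b^*$ as well (both sides are $c$ if $b^*=0$). Now (P2) gives
\[
w_n(\bx)\le w_n(\bx\wedge b^*)=v(\bx\wedge b^*)\le\ell ,
\]
which is the reverse inclusion.

{\it Step 3} (the induction step). Let $n<m$, and start in $\cS_{m-n-1}$. Atoms of initial rank at most $m-n-1$ are accepted by $\tau_v$, by (\ref{eq:auto}), hence also by $\tau_{w_n}$. On atoms of initial rank at least $m-n$ the two rules decide alike, by Step~2. So $\tau_{w_n}=\tau_v$, which gives (\ref{eq:ind}) for $n+1$. This proves (i) and (ii).

{\it Step 4} (uniqueness). Let $w=\Phi w$. Then $w=\Phi^mw\le w_m=v$. We show that $w=v$ on $\cS_i$ by downward induction, starting from the empty set $\cS_{m+1}$. If $w=v$ on $\cS_{i+1}$, then $\tau_w$ and $\tau_v$ decide alike on the ranks above $i$, because $w\le v$. For $i=0$ this gives $\Phi w=\Phi v$, and we are done.

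For $i\ge1$ fix $\bx\in\cS_i$, and put $\delta=v(\bx)-Q(x_i,i)>0$. Let $D_b$ be the lower set of histories $\bx'\le\bx$ with cap at most $b$. Suppose that $w=v$ on $D_b$, which is true for $b=0$. For $\bx'\in D_{b+\delta/(2c)}$, property (P2) gives
\[
w(\bx')\ge v(\bx'\wedge b)-\delta/2\ge v(\bx)-\delta/2>Q(x_i,i).
\]
So, started in $D_{b+\delta/(2c)}$, the rule $\tau_w$ accepts all ranks up to $i$, as does $\tau_v$. Hence $\tau_w=\tau_v$, and $w=v$ on this larger set. After finitely many repetitions the set contains $\bx$.
\end{proof}

By (ii), the step $n<m$ yields the stopping set of the rank $m-n$. The intersection of this set with a ray $\{\eta\bx:\eta>0\}$ is an initial interval, so its endpoint is the only sign change of a known function of $\eta$. These endpoints play the part of the cutoff times in the problem with rank information.

\section{The optimal value, and the problems $\mathrm A_m$ and $\mathrm B_m$}\label{sec:AB}

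\subsection{A formula for the value}
Let the loss be truncated at $m$. For $\bu=(u_1,\dots,u_k)\in(0,1)^k$, $1\le k<m$, let $\langle\bu\rangle$ be the history with the cap $1$ whose entries below the cap are $u_1,\dots,u_k$. Let $i$ be the rank of the last coordinate $u_k$ among $u_1,\dots,u_k$, and put
\begin{equation}\label{eq:theta}
K(\bu)=\int_0^\infty e^\eta\,\Delta(\eta\langle\bu\rangle)\,\dd\eta,\qquad
\theta(\bu)=\sup\big\{\eta>0:\ Q(\eta u_k,i)<w_{m-i}(\eta\langle\bu\rangle)\big\},
\end{equation}
with $\sup\varnothing=0$. Let $E_n(\eta)=\int_1^\infty e^{-\eta s}s^{-n}\dd s$ be the exponential integrals, and
\[
J(\theta_1,\dots,\theta_k)=\int_{\eta_1>\dots>\eta_k}E_1(\eta_1)\prod_{j=1}^k\one\{\eta_j>\theta_j\}\,\dd\eta_1\cdots\dd\eta_k .
\]

\begin{theorem}\label{thm:value}
For every loss truncated at $m$, with the convention $\infty\cdot0=0$,
\begin{equation}\label{eq:value}
\begin{aligned}
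v(\binf)={}&c-\int_0^\infty e^\eta\,\Delta(\eta,\eta,\dots)\,E_1(\eta)\,\dd\eta\\
&-\sum_{k=1}^{m-1}\int_{(0,1)^k}K(\bu)\,J\big(\theta(u_1),\theta(u_1,u_2),\dots,\theta(u_1,\dots,u_k)\big)\,\dd\bu .
\end{aligned}
\end{equation}
\end{theorem}
\begin{proof}
In $\Gamma_v(b,b,\dots)$, split the integral over $t$ according to the number $k<m$ of atoms which have arrived below $b$ by time $t$. Write these atoms as $(t_j,bu_j)$, $t_1<\dots<t_k$. Their density is $e^{-bt}\prod_j b\,\dd t_j\,\dd u_j$. Substitute $\eta_j=\bar t_jb$ and $\eta=\bar tb$. The state after the $j$-th arrival is $\eta_j\langle u_1,\dots,u_j\rangle$. By Theorem~\ref{thm:main}(ii), up to a null set this arrival is declined if and only if $\eta_j>\theta_j:=\theta(u_1,\dots,u_j)$. So the $k$-th term is
\[
\frac{e^{-b}}b\int_{(0,1)^k}\dd\bu\int_{b>\eta_1>\dots>\eta_k>\eta>0}\ \prod_{j=1}^k\one\{\eta_j>\theta_j\}\;e^\eta\Delta(\eta\langle\bu\rangle)\,\dd\eta_1\cdots\dd\eta_k\,\dd\eta .
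\]
Let $k\ge1$ and $\eta>\theta_k$. Then $v(\eta\langle\bu\rangle)\le Q(\eta u_k,i)\le Q(\eta,k+1)$, so $\Delta(\eta\langle\bu\rangle)=0$ by Lemma~\ref{lem:greedy}. Hence the integral over $\eta\in(0,\eta_k)$ equals $K(\bu)$. It remains to integrate over $b$, as in Proposition~\ref{prop:cap}, and to use $\int_{\eta_1}^\infty e^{-b}b^{-1}\dd b=E_1(\eta_1)$, with $\eta$ in place of $\eta_1$ when $k=0$.
\end{proof}

For $m=1$ the sum is empty, and (\ref{eq:value}) gives the values in \cite[Theorem~3.2]{GC}. For $m=2$ it becomes the quadrature of \cite[Proposition~4.7]{GC} after a change of the order of integration; in the notation used there, $K(u)=-C(1/u)$.

\subsection{The two examples}
Let $\bx$ have the cap $a$ and the size $k<m$. In $\mathrm B_m$, directly from (\ref{eq:Delta}),
\begin{equation}\label{eq:DB}
e^a\Delta(\bx)=\Big(\sum_{j<m-k}\frac{a^j}{j!}-\int_0^1\!\!\int_0^ae^{as}\,\pi_{m+1-i(\bx,y)}(sy)\,\dd y\,\dd s\Big)_+ .
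\end{equation}
In $\mathrm A_m$ put $\sigma=(x_1+\dots+x_k)/a$. The greedy rule has the loss
\[
G(\bx)=(m+1)e^{-a}+(1-e^{-a})(k+1-\sigma)+\tfrac12(a-1+e^{-a}),
\]
whence
\begin{equation}\label{eq:DA}
e^a\Delta(\bx)=\Big(m-k+\tfrac12+\sigma-e^a\big(\sigma+\tfrac{a+1}2\big)\Big)_+ .
\end{equation}
So in $\mathrm A_m$ the function $K$ depends only on $k$ and $\sigma=u_1+\dots+u_k$:
\begin{equation}\label{eq:KA}
K(\bu)=\tfrac12\beta^2e^\beta+\sigma(\beta e^\beta-e^\beta+1),\qquad\text{where}\quad(2\sigma+\beta+1)e^\beta=2(m-k+\sigma)+1 .
\end{equation}
An integration by parts shows that the first line of (\ref{eq:value}) equals $1+\beta_0-\frac12\beta_0^2e^{\beta_0}E_1(\beta_0)$, where $(1+\beta_0)e^{\beta_0}=2m+1$.

\begin{remark}[Where every rank is acceptable]
Since $v(\bx)=v(\bx\wedge x_m)$, Lemma~\ref{lem:greedy} with $j=m$ shows that $\bx\in\cS_m$ if and only if $Q(x_m,m)<G(\bx\wedge x_m)$. In $\mathrm A_m$, for $x_m>0$, this reads
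\[
x_1+\dots+x_{m-1}<\frac{x_m\big(3-(1+x_m)e^{x_m}\big)}{2(e^{x_m}-1)} .
\]
The boundary is the balance surface found in \cite[Remark~5.2]{GC}. The extent of the region, left open there for $m\ge3$, is thus everything below that surface.
\end{remark}

\subsection{Three tracked scores}
Let $m=3$. The first step gives
\[
w_1(\bx)=c-\int_0^a\!\!\int_0^1e^{-b(1-s)}\Delta\big(s(\bx\wedge b)\big)\,\dd s\,\dd b .
\]
It determines the stopping set of the rank $2$, that is, $\theta(u_1,u_2)$ for $u_1<u_2$. The second step $w_2=\Phi w_1$ determines the stopping set of the rank $1$, that is, $\theta(u)$ and $\theta(u_1,u_2)$ for $u_1>u_2$. Since $E_{n+1}'=-E_n$, we have $J(\theta)=E_2(\theta)$ and $J(\theta_1,\theta_2)=E_3(M)+(M-\theta_2)E_2(M)$, where $M=\max(\theta_1,\theta_2)$. Therefore
\begin{align*}
{\bf a}_3={}&1+\beta_0-\tfrac12\beta_0^2e^{\beta_0}E_1(\beta_0)-\int_0^1K(u)\,E_2(\theta(u))\,\dd u\\
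&-\int_0^1\!\!\int_0^1K(u_1,u_2)\Big[E_3(M)+\big(M-\theta(u_1,u_2)\big)E_2(M)\Big]\dd u_1\,\dd u_2 ,
\end{align*}
where $(1+\beta_0)e^{\beta_0}=7$, $M=\max\{\theta(u_1),\theta(u_1,u_2)\}$, and $K$ is given by (\ref{eq:KA}). The formula for ${\bf b}_3$ has the same two integrals, with $K$, $\theta$ and the leading term computed from (\ref{eq:DB}). As in the case $m=2$, these are nested quadratures with implicitly defined boundaries. We do not claim an elementary closed form.

\section{Untruncated losses}\label{sec:all}

\subsection{The value function and the optimal strategy}
Now let the loss for no selection be $Q_\infty\in(0,\infty]$, and assume only that
\begin{equation}\label{eq:H}
\lim_{i\to\infty}Q(0,i)\ge Q_\infty,\qquad\lim_{\xi\to\infty}Q(\xi,1)\ge Q_\infty .
\end{equation}
Both conditions hold in $\mathrm A_m$, and for (\ref{eq:Qq}) with any nondecreasing $q$. The second is also assumed in \cite{GC}, and without it the value need not be attained \cite[Remark~2.5]{GC}. By the first, the problem with a terminal loss $c<Q_\infty$ is truncated at some $m$, so Theorem~\ref{thm:main} gives $v_c$. Write $v_*=v_{Q_\infty}$.

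\begin{theorem}\label{thm:all}
Assume {\rm(\ref{eq:H})}. For every history $\bx$ we have $v_c(\bx)\uparrow v_*(\bx)$ as $c\uparrow Q_\infty$. Call an atom acceptable if its loss is less than $v_*(Z_t)$. The rule $\tau^*$ which selects the first acceptable atom, and selects nothing if there is no first such atom, is optimal.
\end{theorem}
\begin{proof}
Clearly $v_c$ increases to a limit $\hat v\le v_*$. Define $\hat\tau$ like $\tau^*$, with $\hat v$ in place of $v_*$. It is a stopping time, since it is known at each arrival whether the atom is acceptable and whether an earlier one was. It suffices to show that the expected loss of $\hat\tau$ is at most $\hat v(\bx)$.

Fix $c<Q_\infty$ and $t>0$. The $m$-th entry of $Z_t$ is finite, so after time $t$ the problem with the terminal loss $c$ is equivalent to a capped one. By Lemma~\ref{lem:basic}(iv), the rule which selects the first atom, at a time $s>t$, with loss less than $v_c(Z_s)$ has the expected loss $\E v_c(Z_t)$. If no atom below $b$ arrives by time $t$, then $Z_t\ge\bar t(\bx\wedge b)$. Hence
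\[
\E v_c(Z_t)\le v_c\big(\bar t(\bx\wedge b)\big)+cbt,
\]
and Lemma~\ref{lem:basic}(ii),(iii) give $\limsup_{t\to0}\E v_c(Z_t)\le v_c(\bx)$.

Choose $c_n\uparrow Q_\infty$, and then $t_n\downarrow0$ with $\E v_{c_n}(Z_{t_n})\le\hat v(\bx)+1/n$. Let $A_n$ be the set of atoms at times $s>t_n$ with loss less than $v_{c_n}(Z_s)$. Let $L_n$ be the loss of the first atom of $A_n$, or $c_n$ if $A_n$ is empty. The sets $A_n$ increase to the set $A$ of atoms acceptable for $\hat\tau$. There are three cases.
\begin{itemize}
\item If $A$ is empty, then $L_n\to Q_\infty$.
\item If $A$ has a first atom, then $L_n$ is the loss of this atom for all large $n$.
\item Otherwise the first atom of $A_n$ moves back in time through infinitely many atoms. Their scores tend to $\infty$, because $\Pi$ is locally finite, and so do their box coordinates. By (\ref{eq:H}), $\liminf L_n\ge Q_\infty$.
\end{itemize}
In each case the loss of $\hat\tau$ is at most $\liminf L_n$. Fatou's lemma completes the proof.
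\end{proof}

\subsection{Finiteness of the value}
Consider the loss $q(R_\tau)$ with the empty history. A {\it rank rule} uses only the times and the initial ranks of the atoms. A {\it memoryless rule} stops at the first atom below a fixed nondecreasing curve. The necessity of (\ref{eq:crit}) below for rank rules is due to Gianini and Samuels \cite[Section~5]{GiSamuels}. Gnedin \cite{GnedinJAP} showed that memoryless rules have finite risk when $q(r)=O(\exp r^\beta)$, $\beta<1$. He left open whether rank rules do, and whether the two classes can differ as to finiteness.

\begin{theorem}\label{thm:finite}
Let $q\ge0$ be nondecreasing and finite. If
\begin{equation}\label{eq:crit}
\sum_{r\ge1}\frac{\log(1+q(r))}{r^2}<\infty,
\end{equation}
then some rank rule and some memoryless rule have finite expected loss. If {\rm(\ref{eq:crit})} fails, then $v_*(\binf)=\infty$.
\end{theorem}
\begin{proof}
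We may assume that $q\ge1$ and that $q$ is unbounded. With $\lambda_n=\log q(2^n)$, condition (\ref{eq:crit}) is equivalent to $\sum_n2^{-n}\lambda_n<\infty$.

{\it Sufficiency.} Put $d_n=2^{-n}(\lambda_{n+4}+n)$, and choose $n_0$ with $D=\sum_{n\ge n_0}d_n\le\frac12$. Divide $[1-D,1)$ into consecutive intervals $I_n$ of lengths $d_n$, $n\ge n_0$. Both rules do nothing before $1-D$. During $I_n$ the rank rule accepts initial ranks at most $2^n$, and the memoryless rule accepts scores at most $2^n$.

An interval $[s,t)$ contains no atom of initial rank at most $j$ exactly when the $j$ lowest atoms before $t$ all precede $s$. This has probability $(s/t)^j\le e^{-j(t-s)}$. So either rule survives $I_n$ with probability at most $\exp(-2^nd_n)=e^{-n}/q(2^{n+4})$. In particular, it makes a selection almost surely.

Suppose that the rule stops by the end of $I_n$, and $R_\tau>2^{n+3}$. For the rank rule, fewer than $2^n$ of the $2^{n+3}$ lowest atoms have then arrived before time $\frac12$. For the memoryless rule, more than $2^{n+3}$ atoms have score at most $2^n$. By Chernoff's bound each of these events has probability at most $\exp(-2^n)$. Hence
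\[
\E q(R_\tau)\le q(2^{n_0+3})+\sum_{n\ge n_0}\big(e^{-n}+\exp(\lambda_{n+4}-2^n)\big),
\]
which is finite because $\lambda_n=o(2^n)$.

{\it Necessity.} Let $\tau$ have finite expected loss, so that it selects a score $X$ almost surely. Put $p_n=\P[X>2^n]$ and $h_n=-\log p_n$; note that $p_n\ge\exp(-2^n)>0$. The function $f(t)=\P[\tau>t]$ is continuous, and decreases from $1$ to $0$. If $\tau>s$ and no score up to $2^n$ arrives in $(s,t]$, then either $\tau>t$ or $X>2^n$. Thus
\[
f(s)\,e^{-2^n(t-s)}\le f(t)+p_n .
\]
Apply this with $s=t_{n-1}$ and $t=t_n$, where $t_n$ is the first time at which $f=p_n$. We obtain
\[
0\le h_n-h_{n-1}\le2^n(t_n-t_{n-1})+\log2 .
\]
So $\sum2^{-n}(h_n-h_{n-1})<\infty$, and therefore $\sum2^{-n}h_n<\infty$. In particular $h_n=o(2^n)$, and for large $n$
\[
\P[R_\tau>2^{n-1}]\ge p_n-\P[\mathrm{Poisson}(2^n)<2^{n-1}]\ge p_n-\exp(-2^n/8)\ge p_n/2 .
\]
Markov's inequality now gives $\lambda_{n-1}\le h_n+\log(2\,\E q(R_\tau))$, and (\ref{eq:crit}) follows.
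\end{proof}

\section{Robbins' problem}\label{sec:robbins}
Here $Q(\xi,i)=i+\xi$ and $Q_\infty=\infty$. The value $V=v_*(\binf)$ is finite, and is the limit of the finite-$n$ values \cite{GnedinJAP,GC2}. Also ${\bf a}_m=v_{m+1}(\binf)$, so $V$ is the increasing limit of the quadratures (\ref{eq:value}). Let $\tau^*$ be the optimal rule of Theorem~\ref{thm:all}.

\begin{theorem}\label{thm:rate}
The limit $\kappa=\lim_{t\uparrow1}\P[\tau^*>t]/\bar t^{\,2}$ exists, $0<\kappa<\infty$, and
\[
V-{\bf a}_m\sim\frac{4\kappa}m\qquad(m\to\infty).
\]
\end{theorem}

The proof compares the problem, near $t=1$, with Moser's problem of minimising the expected score. Moser's rule is also the reference rule in \cite{GC2,GRSG}. The optimal threshold near $t=1$ is the subject of the preprint \cite{He}, which we know only from its mention in \cite{GRSG}; we claim no priority for the behaviour of $\tau^*$ near the end.

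For $1<c<\infty$ let $\tau_c$ be the optimal rule of Theorem~\ref{thm:all} for the terminal loss $c$, and let $f(t)=\P[\tau_c>t]$. In Moser's problem selecting $(t,y)$ costs $y$, and no selection costs $c$. Its value from time $t$ on solves the classical equation $\mu'=\int_0^\infty(\mu-y)_+\dd y=\mu^2/2$ with $\mu(1)=c$, see for instance \cite{GnedinUniform}. Hence it equals
\[
\mu(t)=\frac2{\bar t+2/c}.
\]
Below, $C$ and $C_p$ denote constants which do not depend on $c$ or $t$. Put $t_0=26/27$, so that $\mu(t)\ge27$ for $t\ge t_0$ and $c\ge54$.

\begin{lemma}\label{lem:hazard}
The function $f$ is locally absolutely continuous on $[0,1)$. For every $p>1$, all $c\ge54$ and almost all $t\in[t_0,1)$,
\[
|f'(t)+\mu(t)f(t)|\le C\mu(t)^{2/3}f(t)+C_p\,\mu(t)^{-p}.
\]
\end{lemma}
\begin{proof}
Let $N_t(y)$ count the atoms in $[0,t)\times[0,y)$. An atom $(t,y)$ has the loss $\ell(t,y)=1+N_t(y)+\bar ty$, so $\ell(t,y)-y=1+N_t(y)-ty$. For $L\ge27$ put $\varepsilon=L^{-1/3}$ and
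\[
D_L=\sup_{s,y}\big(|\ell(s,y)-y|-\varepsilon(y+L)\big)_+ .
\]
We first check that $\E D_L\le C_pL^{-p}$ for every $p$. Let $M_n=\sup_s|N_s(n)-sn|$. By Doob's inequality, $\E M_n^{2r}\le C_rn^r$ for integers $r\ge1$. For $y\in[n-1,n]$ we have $|\ell(s,y)-y|\le2+\max(M_{n-1},M_n)$. Therefore
\[
D_L\le\sum_{n\ge1}\big(M_n-\tfrac12\varepsilon(n+L)\big)_+ .
\]
Using $(M-u)_+\le M^{2r}u^{1-2r}$, we get $\E D_L\le C_r\varepsilon^{1-2r}L^{2-r}=C_rL^{(5-r)/3}$ for $r\ge3$.

Fix $t\ge t_0$, take $L=\mu(t)$, and put $\rho=\E[D_L\,|\,\mathcal F_t]$. For any rule used after $t$, its loss $\ell$ and its loss $X$ in Moser's problem satisfy
\[
(1-\varepsilon)X-\varepsilon L-D_L\le\ell\le(1+\varepsilon)X+\varepsilon L+D_L .
\]
Taking conditional expectations and minimising over the rules gives $|v_c(Z_t)-L|\le2\varepsilon L+\rho$. Moreover $\ell(t,\cdot)$ is $\mathcal F_t$-measurable, so $|\ell(t,y)-y|\le\varepsilon(y+L)+\rho$ for all $y$.

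One more entry in the history raises the loss of any rule by at least $0$ and at most $1$. So an arrival $(t,y)$ would be acceptable if $\ell(t,y)<v_c(Z_t)$, and unacceptable if $\ell(t,y)\ge v_c(Z_t)+1$. It follows that the Lebesgue measure $H_t$ of the set of acceptable scores satisfies
\[
|H_t-L|\le8L^{2/3}+3\rho .
\]
Acceptable atoms have $\bar ty<c$, so there are finitely many of them before any time less than $1$. By the compensation formula, $f(t)=1-\int_0^t\E[H_s;\,\tau_c>s]\,\dd s$. Since $\E\rho=\E D_L$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:survive}
There are $\alpha,B>0$ such that $\P[\tau^*>t]\ge\alpha\,\bar t^{\,B}$ for all $t<1$.
\end{lemma}
\begin{proof}
The rule which stops at the first atom below $2/\bar t$ selects a score $X$ with mean $2$. Given the selected atom, the number of other atoms below it has mean at most $X$. Hence $v_*(\bx)\le3+\E\,\#\{j:x_j<X\}$ for every history $\bx$.

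Let $\Pi'$ be the part of $\Pi$ above the curve $y=B/\bar t$, and let $Z'_t$ be the state process built from $\Pi'$. The variable $\zeta=\sup_yN_1(y)/(1+y)$ is almost surely finite, and the last bound gives
\[
v_*(Z'_t)\le3+\zeta(1+2/\bar t)\le3(1+\zeta)/\bar t\qquad\text{for all }t<1 .
\]
By the strong law of large numbers, for large $B$ the following event has positive probability: $24(1+\zeta)\le B$, and for every $y>4B$ the rectangle $[0,\frac12]\times(y/2,y)$ contains at least $y/8$ atoms. All these rectangles lie above the curve.

On this event consider an atom $(t,y)$ of $\Pi'$, with ranks counted within $\Pi'$. If $t\le\frac34$, its loss exceeds $\bar ty>B\ge B/(4\bar t)$. If $t>\frac34$, then $y>4B$, and its loss exceeds $y/8>B/(8\bar t)$. In both cases the loss exceeds $v_*(Z'_t)$.

Thus the event $F$ that $\Pi'$ has no acceptable atom has a probability $\alpha>0$. It depends only on $\Pi'$. Independently of $F$, with probability $\bar t^{\,B}$ there is no atom below the curve up to time $t$. When both events occur, $\tau^*>t$.
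\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $P(c)=\P[\tau_c=1]$. The function $c\mapsto v_c(\binf)$ is an infimum of affine functions, and the one which belongs to $\tau_c$ touches it at $c$ with the slope $P(c)$. Together with Theorem~\ref{thm:all} this gives
\begin{equation}\label{eq:int}
V-{\bf a}_m=\int_{m+1}^\infty P(c)\,\dd c .
\end{equation}
Put $g=\mu^2f$, so that $g(1-)=c^2P(c)$ and $g(t_0)\le54^2$. As $\mu'=\mu^2/2$, we have $\dd g/\dd\mu=2(f'+\mu f)$. Lemma~\ref{lem:hazard} becomes
\[
\Big|\frac{\dd g}{\dd\mu}\Big|\le C\mu^{-4/3}g+C_p\,\mu^{-p}.
\]
The coefficient $\mu^{-4/3}$ is integrable at infinity. By Gronwall's inequality $g$ is bounded on $[t_0,1)$ uniformly in $c$, and then
\begin{equation}\label{eq:g1}
|c^2P(c)-g(t)|\le C\mu(t)^{-1/3}.
\end{equation}
Gronwall's inequality applied backwards from $t=1$ also gives
\begin{equation}\label{eq:g2}
g(t)\le C\,c^2P(c)+C_p\,\mu(t)^{1-p}.
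\end{equation}

Let $c\to\infty$ with $t$ fixed. The set of atoms acceptable for $\tau_c$ increases to the set acceptable for $\tau^*$. The latter almost surely has a first atom, because $V<\infty$. So $\tau_c=\tau^*$ for large $c$, and $g(t)\to4\P[\tau^*>t]/\bar t^{\,2}$. By (\ref{eq:g1}),
\[
\limsup_{c\to\infty}\big|c^2P(c)-4\P[\tau^*>t]/\bar t^{\,2}\big|\le C\,\bar t^{\,1/3}.
\]
Letting $t\uparrow1$ shows that $\kappa$ exists and is finite, and that $c^2P(c)\to4\kappa$.

If $\kappa=0$, then (\ref{eq:g2}) gives $\P[\tau^*>t]\le C_p\,\bar t^{\,p+1}$ for $t\ge t_0$ and every $p$, contrary to Lemma~\ref{lem:survive}. So $\kappa>0$, and (\ref{eq:int}) yields the asymptotics of $V-{\bf a}_m$.
\end{proof}

Thus each Bruss--Ferguson truncation can be solved exactly, but the error of the $m$-th one has the exact order $1/m$. The constant $\kappa$, like $V$ itself, remains to be evaluated.

\end{document}
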